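# The Ambrose–Singer theorem for arbitrary complete connections, and the holonomy of generic Finsler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complete Ehresmann connection, we prove that the Lie algebra of vector fields tangent to the holonomy group equals the closed span of the parallel translates of the curvature. No fibre metric, compactness or finite-dimensionality is assumed, so the theorem covers all Finsler manifolds. We also show that the restricted holonomy group of a generic Finsler metric is dense in the identity component of the diffeomorphism group of the indicatrix, but that no Finsler holonomy group contains this component. Thus a conjecture of Hubicska, Matveev and Muzsnay holds for the identity component after taking closures, and fails without taking closures.

## 1. Introduction

Manifolds are smooth, second countable and without boundary. Unless stated otherwise, spaces of smooth maps carry the topology of locally uniform convergence of all derivatives. This includes $\mathrm{Diff}(N)$ and the space $\mathfrak X(N)$ of vector fields. The group of diffeomorphisms isotopic to the identity is $\mathrm{Diff}_0(N)$.

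Let $H\subset \mathrm{Diff}(N)$ be any subgroup. A *smooth curve in $H$* is a family $\varphi_t\in H$ for which $(t,z)\mapsto\varphi_t(z)$ is smooth. Its *velocity* is $\delta\varphi_t=(\partial_t\varphi_t)\circ\varphi_t^{-1}$. The *tangent algebra* of $H$ is
$$T(H)=\{\delta\varphi_0:\ \varphi \text{ is a smooth curve in } H \text{ defined near } 0,\ \varphi_0=\mathrm{id}\}.$$
The definitions in [CS, §6] and [HM] also allow higher derivatives of curves. Lemma 2 shows that they give the same space.

Let $E\to M$ be a fibre bundle over a connected base, with an Ehresmann connection. Write $X^h$ for the horizontal lift of $X$, and
$$R(X,Y)=[X,Y]^h-[X^h,Y^h]$$
for the curvature. The connection is *complete* if the parallel transport $\rho_c$ along every piecewise smooth path $c$ is defined on the whole fibre. This is automatic for compact fibres, for instance on the indicatrix bundle of a Finsler manifold.

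The transports along loops at $x$ form the holonomy group $\mathrm{Hol}_x\subset\mathrm{Diff}(E_x)$. Contractible loops give the restricted group $\mathrm{Hol}^0_x$. The *holonomy algebra* is $T(\mathrm{Hol}_x)$. Put
$$\mathfrak R_x=\overline{\operatorname{span}}\,\{\rho_{c*}R_y(v,w):\ y\in M,\ v,w\in T_yM,\ c\text{ a path from }y\text{ to }x\}\subset\mathfrak X(E_x).$$

### Known results

* Ambrose and Singer [AS] identified the holonomy algebra of a principal connection with the span of the curvature.
* Michor [Mi, §12] proved that $\mathfrak R_x$ is a Lie algebra. If it is finite-dimensional and consists of complete vector fields, he proved that $\mathrm{Hol}_x$ is a Lie group with Lie algebra $\mathfrak R_x$.
* Crampin and Saunders [CS, Theorem 4] proved the Ambrose–Singer theorem for compact fibres with a fibre metric preserved by transport, in particular for Landsberg spaces. For general Finsler spaces they showed that the fields spanning $\mathfrak R_x$ are tangent to the holonomy group. They proposed $\mathfrak R_x$ as the candidate for the holonomy algebra [CS, §6].
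* Magnot [Ma1, Ma2] proved reduction theorems and theorems of Ambrose–Singer type for infinite-dimensional structure groups. These concern an auxiliary group, obtained by integrating a Lie algebra containing the curvature, rather than the group of parallel transports itself.
* For compact $N$, Hubicska and Muzsnay [HM] showed that $T(H)$ is a Lie algebra whose flows lie in $\overline H$. They recorded as open the question whether Finsler holonomy groups are finite- or infinite-dimensional Lie groups.
* Hubicska, Matveev and Muzsnay [HMM] proved that an open dense set of Finsler metrics has infinite-dimensional holonomy algebra. They conjectured that generically the holonomy group is the full diffeomorphism group of the indicatrix. Density in $\mathrm{Diff}_0$ was known for special projectively flat metrics of constant curvature; see [MN, MM].

### New results

**Theorem A.** *For every complete connection on every fibre bundle,*
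$$T(\mathrm{Hol}_x)=T(\mathrm{Hol}^0_x)=\mathfrak R_x .$$

No closure is taken of the groups or of their tangent algebras. One cannot replace $\mathrm{Hol}_x$ by its closure, as the example of an irrational line in a torus shows.

**Corollary B.** *Let $N$ be compact. A linear subspace of $\mathfrak X(N)$ is the holonomy algebra of a connection with fibre $N$ if and only if it is closed and invariant under the flows of its own elements.*

**Theorem C.** *Let $\dim M\ge2$, and give the space of Finsler metrics on $M$ the weak or the Whitney $C^\infty$ topology. There is a dense $G_\delta$ set of metrics such that, for every connected open $U\subset M$ and every $x\in U$, with indicatrix $\mathcal I_x$,*
$$T(\mathrm{Hol}_x(U))=\mathfrak X(\mathcal I_x),\qquad \overline{\mathrm{Hol}^0_x(U)}=\mathrm{Diff}_0(\mathcal I_x).$$
*The same holds in the space of reversible metrics, with $\mathcal I_x$ replaced by $\mathcal I_x/\{\pm1\}$.*

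**Theorem D.** *Suppose that the fibre is compact and $\dim\mathfrak R_x=\infty$. Then the fields whose flows lie in $\mathrm{Hol}_x$ form a meagre subset of $\mathfrak R_x$. Consequently:*

1. *Neither $\mathrm{Hol}_x$ nor $\mathrm{Hol}_x^0$ is closed in $\mathrm{Diff}(E_x)$.*
2. *$\mathrm{Hol}_x$ has no structure of a Lie group with an exponential map (for example a regular Lie group) that acts smoothly with $T(\mathrm{Hol}_x)$ as its space of fundamental vector fields.*

*Moreover, for every connection with compact fibre of positive dimension, $\mathrm{Hol}_x\not\supset\mathrm{Diff}_0(E_x)$.*

The main difficulty is the inclusion $T(\mathrm{Hol}_x)\subset\mathfrak R_x$. A smooth curve in $\mathrm{Hol}_x$ does not come with a smooth, or even continuous, family of loops. In finite dimensions one uses the Frobenius theorem, which is not available for general closed subalgebras of $\mathfrak X(N)$. We replace it by an estimate, Proposition 5, proved by repeatedly straightening an isotopy using only group operations.

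## 2. Tangent algebras are closed

Let $H\subset\mathrm{Diff}(N)$ be a subgroup. Products, reparametrizations and conjugates of curves show that $T(H)$ is an $H$-invariant vector space. It contains the velocity of every smooth curve $\varphi$ in $H$ defined on an open interval: use the curve $\tau\mapsto\varphi_{t+\tau}\varphi_t^{-1}$.

We embed $N$ as a closed submanifold of $\mathbb R^d$, with inclusion $\iota$. Self-maps of $N$ and vector fields on $N$ are then elements of the Fréchet space $C^\infty(N,\mathbb R^d)$.

The first lemma is a form of the product formula used in [HM, §3].

**Lemma 1.** *Let $V\in\overline{T(H)}$, and let $\mathrm{Fl}^V:D\to N$ be its local flow, with open domain $D\subset\mathbb R\times N$. There are smooth curves $\gamma^j:\mathbb R\to H$ with $\gamma_0^j=\mathrm{id}$ that converge to $\mathrm{Fl}^V$ in $C^\infty(D,N)$.*

*Proof.* Recall the convergence of Euler-type schemes. If $\Phi_h$ is a smooth family of self-maps of a manifold, with $\Phi_0=\mathrm{id}$ and $\partial_h\Phi_h|_{h=0}=Z$, then $(\Phi_{1/n})^n\to\mathrm{Fl}^Z_1$ locally uniformly on the domain of $\mathrm{Fl}_1^Z$. Indeed, each step makes an error $O(n^{-2})$, and errors are amplified by a bounded factor. Applying this also to the iterated tangent maps of $\Phi_h$ gives convergence of all derivatives.

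Let $W\in T(H)$ be the initial velocity of a curve $\psi$ in $H$ with $\psi_0=\mathrm{id}$. After reparametrization, $\psi$ is defined on $\mathbb R$. Taking $\Phi_h(t,z)=(t,\psi_{ht}(z))$ on $\mathbb R\times N$, we find that $(\psi_{t/n})^n\to\mathrm{Fl}^W_t$ with all derivatives in $(t,z)$.

Now let $W\to V$. Each compact subset of $D$ eventually lies in the flow domain of $W$, and the flows converge there with all derivatives. A diagonal choice gives the $\gamma^j$. ∎

**Lemma 2.** *$T(H)$ is a closed Lie subalgebra of $\mathfrak X(N)$. It contains the first nonvanishing derivative at $0$ of any smooth curve $\varphi$ in $H$ with $\varphi_0=\mathrm{id}$.*

*Proof.* Let $V$, $D$ and $\gamma^j$ be as in Lemma 1. Choose a compact exhaustion $(K_n)$ of $N$, and numbers $t_n$ decreasing strictly to $0$ with $[-t_n,t_n]\times K_n\subset D$. Put $A_n=\{t: t_{n+1}\le|t|\le t_n\}$. Choose smooth functions $\chi_n:A_n\to[0,1]$ equal to $1$ near $\pm t_n$ and to $0$ near $\pm t_{n+1}$.

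For fixed $n$, the flow property shows that
$$\gamma^i_{\chi_n(t)t}\circ\gamma^j_{(1-\chi_n(t))t}-\mathrm{Fl}^V_t\longrightarrow0\qquad(i,j\to\infty)$$
with all derivatives on $A_n\times K_n$. Choose $j_1<j_2<\cdots$ such that, for $i,j\ge j_n$, the derivatives of order at most $n$ of this difference are bounded by $1/n$ there. Define
$$\varphi_0=\mathrm{id},\qquad \varphi_t=\gamma^{j_n}_{\chi_n(t)t}\circ\gamma^{j_{n+1}}_{(1-\chi_n(t))t}\in H\quad(t\in A_n).$$
Near $\pm t_{n+1}$ both adjacent formulas equal $\gamma_t^{j_{n+1}}$, so $\varphi$ is smooth for $t\neq0$. Every derivative of $\varphi-\mathrm{Fl}^V$ tends to zero locally uniformly as $t\to0$. Hence $\varphi$ is smooth also at $t=0$, and $\delta\varphi_0=V$. Thus $T(H)$ is closed.

If $W\in T(H)$, then $\varphi_t^*W\in T(H)$. Differentiating at $0$ gives $[V,W]\in T(H)$.

Finally, if the first nonvanishing derivative of a curve $\varphi$ is $Y$ and has order $k$, then $Y=\lim_{t\to0}(k-1)!\,t^{1-k}\delta\varphi_t\in T(H)$. ∎

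## 3. Straightening an isotopy

An *isotopy* is a smooth curve of diffeomorphisms $(g_t)_{t\in[0,1]}$ with $g_0=\mathrm{id}$. Define a new isotopy by
$$(Sg)_t=g_{(1+t)/2}\circ g_{1/2}^{-1}\circ g_{t/2}.\tag{1}$$
Then $(Sg)_0=\mathrm{id}$ and $(Sg)_1=g_1$.

Let $\mathfrak h\subset\mathfrak X(N)$ be a closed linear subspace invariant under $H$. Call an isotopy *admissible* if $g_t\in H$ and $\delta g_t\in\mathfrak h$ for all $t$. Since
$$\delta(fg)_t=\delta f_t+f_{t*}\delta g_t,\qquad \delta(g^{-1})_t=-(g_t^{-1})_*\delta g_t,$$
the admissible isotopies form a group under pointwise composition, and $S$ preserves admissibility.

Near the identity, $S$ roughly halves the acceleration of an isotopy. It multiplies a $C^s$ norm by at most $4$, with no loss of derivatives. It is essential that the number $4$ does not depend on $s$.

### Estimates in Euclidean space

Let $\mathcal D$ be the space of smooth compactly supported maps $u:[0,1]\times\mathbb R^d\to\mathbb R^d$. Let $\|u\|_j$ be the largest supremum norm of the partial derivatives in $(t,z)$ of order at most $j$. Put
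$$a(u)=\|\partial_t^2u\|_0,\qquad u\langle v\rangle(t,z)=u(t,z+v(t,z)).$$
Fix an integer $s\geq3$. Constants in this subsection depend only on $s$ and $d$.

We use the interpolation inequality
$$\|u\|_j\le C\|u\|_i^{1-\theta}\|u\|_l^{\theta},\qquad j=(1-\theta)i+\theta l,\quad 0\le i\le j\le l\le s.\tag{2}$$
See [Hö, Appendix A], applied on unit cubes. The next lemma consists of standard tame estimates. We prove it because the leading coefficients matter.

**Lemma 3.** *Let $u,v\in\mathcal D$ and $1\le j\le s$.*

(a) *If $\|v\|_1\le1$, then $\|u\langle v\rangle\|_j\le\|u\|_j+C(\|u\|_j\|v\|_1+\|u\|_1\|v\|_j)$.*

(b) *If $\|v\|_j\le1$, then $\|u\langle v\rangle-u\|_j\le C\|u\|_{j+1}\|v\|_j$.*

(c) *If $\|u\|_1$ is sufficiently small, then each $\mathrm{id}+u(t,\cdot)$ is a diffeomorphism. Its inverse is $\mathrm{id}+u^-(t,\cdot)$, where $u^-\in\mathcal D$ and $\|u^-\|_j\le(1+C\|u\|_1)\|u\|_j$.*

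*Proof.* (a) Let $1\le|\alpha|=l\le j$. By induction and the chain rule, $\partial^\alpha(u\langle v\rangle)-(\partial^\alpha u)\langle v\rangle$ is a finite sum of terms bounded by
$$C\|u\|_{l_0}\|v\|_{l_1}\cdots\|v\|_{l_p},\qquad p\ge1,\quad l_i\ge1,\quad \sum_{i=0}^p(l_i-1)=l-1.$$
This suffices for $l=1$. For $l\ge2$, interpolate each factor between the orders $1$ and $l$. With $\theta=(l_0-1)/(l-1)$, the term is at most
$$C(\|u\|_l\|v\|_1)^\theta(\|u\|_1\|v\|_l)^{1-\theta},$$
which proves (a).

(b) Differentiate the identity $u\langle v\rangle-u=\int_0^1(D_zu)\langle\tau v\rangle\, v\,d\tau$.

(c) The contraction principle and the inverse function theorem give $u^-\in\mathcal D$ with $u^-=-u\langle u^-\rangle$. Differentiating once gives $\|u^-\|_1\le2\|u\|_1$. By (a),
$$\|u^-\|_j\le(1+C\|u\|_1)\|u\|_j+C\|u\|_1\|u^-\|_j,$$
and the last term can be absorbed on the left. ∎

**Lemma 4.** *There are $c_0\in(0,\frac12]$ and $C_0$ with the following property. Suppose that $u\in\mathcal D$, $u(0,\cdot)=0$ and $\|u\|_3\le c_0$. Then $\mathrm{id}+u$ is an isotopy, $\|u^-\|_j\le2\|u\|_j$ for $1\le j\le s$, and $S(\mathrm{id}+u)=\mathrm{id}+\tilde u$ with*
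$$\|\tilde u\|_s\le4\|u\|_s,\qquad a(\tilde u)\le\tfrac12a(u)+C_0\|u\|_3^2.$$

*Proof.* The first two assertions follow from Lemma 3(c). Put
$$v_1(t,z)=u(\tfrac{1+t}2,z),\qquad v_2(t,z)=u^-(\tfrac12,z),\qquad v_3(t,z)=u(\tfrac t2,z).$$
Then $\tilde u=w+v_1\langle w\rangle$, where $w=v_3+v_2\langle v_3\rangle$. By Lemma 3(a) and (c), for $1\le j\le s$,
$$\|w\|_j\le(2+C\|u\|_1)\|u\|_j,\qquad\|\tilde u\|_j\le(3+C\|u\|_1)\|u\|_j.$$
This gives the first estimate when $c_0$ is small.

Applying Lemma 3(b) twice with $j=2$ gives
$$\|\tilde u-v_1-v_2-v_3\|_2\le C_0\|u\|_3^2.$$
Since $a(v_2)=0$ and $a(v_1),a(v_3)\le\frac14a(u)$, the second estimate follows. ∎

### The key estimate

Let $\pi$ be the retraction of a tubular neighbourhood of $N\subset\mathbb R^d$ onto $N$. The topology of $C^\infty(N,\mathbb R^d)$ is defined by the directed family of seminorms
$$|f|_{K,k}=\max_{|\alpha|\le k}\sup_K|\partial^\alpha(f\circ\pi)|,\qquad K\subset N\text{ compact}.$$

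**Proposition 5.** *Let $K\subset N$ be compact and $k\ge1$. There are a compact set $K'\subset N$, a constant $C$, and a neighbourhood $\mathcal U$ of the constant isotopy in $C^\infty([0,1]\times N,\mathbb R^d)$ with the following property. For every admissible $g\in\mathcal U$ there is $X\in\mathfrak h$ such that*
$$|g_1-\iota-X|_{K,k}\le C\,|g_1-\iota|_{K',0}^{3/2}.$$

The right-hand side involves only the endpoint $g_1$. That endpoint may be far closer to the identity than the rest of the isotopy.

*Proof.* **Step 1: extension to $\mathbb R^d$.** Put $J=k+2$ and $q=3/4$. Fix $s>J$ so large that
$$q^{1-J/s}\,4^{J/s}\le q^{3/4}.\tag{3}$$
Let $N_r=\{z\in N:\operatorname{dist}(z,K)<r\}$, using Euclidean distance. These sets are open and relatively compact in $N$. Choose a smooth function $\chi$ with compact support in the tubular neighbourhood, such that $0\le\chi\le1$ and $\chi=1$ on $N_2$. Set
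$$K'=\pi(\operatorname{supp}\chi),\qquad u_0(t,z)=\chi(z)\big(g_t(\pi z)-\pi z\big).$$
Then $u_0\in\mathcal D$, and $\mathrm{id}+u_0=g$ on $[0,1]\times N_2$.

Define $\mathcal U$ by the condition $\|u_0\|_s<\varepsilon$, where $\varepsilon\le1/32$ will be fixed in Step 2. Put
$$\eta=\sup|u_0(1,\cdot)|\le|g_1-\iota|_{K',0}.$$
If $\eta=0$, take $X=0$. Otherwise let $m_*\ge0$ be the largest integer with $\varepsilon q^{m_*}\ge\eta$.

**Step 2: iteration.** We show by induction that, for $0\le m\le m_*$, the isotopy $S^m(\mathrm{id}+u_0)=\mathrm{id}+u_m$ is defined and satisfies
$$a(u_m)\le\varepsilon q^m,\qquad\|u_m\|_s\le\varepsilon4^m.\tag{4}$$
These inequalities hold for $m=0$. Suppose that they hold for some $m\le m_*$. Since $S$ preserves endpoints, $u_m(t,z)-t\,u_0(1,z)$ vanishes at $t=0$ and at $t=1$. Therefore
$$\|u_m\|_0\le\eta+a(u_m)\le2\varepsilon q^m.\tag{5}$$
By (2)–(5),
$$\|u_m\|_J\le C_1\varepsilon q^{3m/4},\tag{6}$$
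where $C_1$ is independent of $m$ and $\varepsilon$. Fix $\varepsilon$ so that $C_1\varepsilon\le c_0$ and $C_0C_1^2\varepsilon\le\frac14$. Since $J\ge3$, Lemma 4 gives $\|u_{m+1}\|_s\le\varepsilon4^{m+1}$ and
$$a(u_{m+1})\le\tfrac12\varepsilon q^m+C_0C_1^2\varepsilon^2q^{3m/2}\le\varepsilon q^{m+1}.$$
This completes the induction.

Write $U=u_{m_*}$. Since $\varepsilon q^{m_*}<\eta/q$, inequality (6) gives
$$\|U\|_{k+2}\le C\eta^{3/4}.\tag{7}$$

**Step 3: comparison with the iteration on $N$.** Suppose that isotopies $f$ of $N$ and $G$ of $\mathbb R^d$ agree on $N_r$, and that $|G_t(z)-z|\le b$ for all $(t,z)$. We claim that
$$f_t^{-1}=G_t^{-1}\ \text{ on }N_{r-b},\qquad Sf=SG\ \text{ on }N_{r-2b}.$$
Fix $z\in N_{r-b}$. The set of $t$ with $f_t^{-1}(z)=G_t^{-1}(z)$ is closed and contains $0$. At such a $t$, the point $f_t^{-1}(z)$ lies in the open set $N_r$. For nearby $t'$ we therefore have $G_{t'}(f_{t'}^{-1}(z))=z$. So this set of $t$ is also open, which proves the first assertion. The second follows by applying the three factors of (1) in turn.

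Apply the claim repeatedly, with $b=2\varepsilon q^m$ from (5). Since $\sum_m4\varepsilon q^m=16\varepsilon\le\frac12$, the admissible isotopy $\hat g=S^{m_*}g$ satisfies
$$\hat g=\mathrm{id}+U\ \text{ on }N_{3/2},\qquad \hat g^{-1}=\mathrm{id}+U^-\ \text{ on }N_1.$$
Also $\hat g_t^{-1}(N_1)\subset N_{3/2}$. Hence $\delta\hat g=(\partial_tU)\langle U^-\rangle$ on $N_1$.

**Step 4: the vector field.** Put $X=\int_0^1\delta\hat g_t\,dt$. It lies in $\mathfrak h$ because $\mathfrak h$ is closed. On $N_1$,
$$g_1-\iota-X=\int_0^1\big(\partial_tU-(\partial_tU)\langle U^-\rangle\big)\,dt.$$
We have $\|U^-\|_k\le2\|U\|_k\le2c_0\le1$. Lemma 3(b) and (7) therefore give
$$|g_1-\iota-X|_{K,k}\le C\|U\|_{k+2}\|U\|_k\le C\eta^{3/2}.\qquad∎$$

**Theorem 6.** *Let $H\subset\mathrm{Diff}(N)$ be a subgroup, and let $\mathfrak h\subset\mathfrak X(N)$ be a closed $H$-invariant subspace. Suppose that the subgroup $H_0$ of endpoints of admissible isotopies has at most countable index in $H$. Then $T(H)\subset\mathfrak h$.*

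*Proof.* Write $H=\bigcup_{j\in\mathbb N}H_0a_j$. Let $\varphi$ be a smooth curve in $H$ on an open interval $I$. For each $t\in I$ choose an index $j(t)$ and an admissible isotopy $g^t$ with $\varphi_t=g^t_1\,a_{j(t)}$. No regularity in $t$ is required of these choices.

The set
$$\{(t,j(t),g^t):t\in I\}\subset I\times\mathbb N\times C^\infty([0,1]\times N,\mathbb R^d)$$
lies in a separable metrizable space, so it has at most countably many isolated points. Thus, for all but countably many $t$, there is a sequence $t_n\to t$ with
$$t_n\ne t,\qquad j(t_n)=j(t),\qquad g^{t_n}\to g^t.$$

Fix such a $t$. The isotopies $f^n_\tau=g^{t_n}_\tau\circ(g^t_\tau)^{-1}$ are admissible and converge to the constant isotopy. Their endpoints are $f_1^n=\varphi_{t_n}\varphi_t^{-1}$, so
$$\frac{f_1^n-\iota}{t_n-t}\longrightarrow\delta\varphi_t\quad\text{in }C^\infty(N,\mathbb R^d).$$
Given $K$ and $k$, Proposition 5 provides, for large $n$, fields $X_n\in\mathfrak h$ with
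$$|f^n_1-\iota-X_n|_{K,k}=O(|t_n-t|^{3/2}).$$
Hence $|\delta\varphi_t-X_n/(t_n-t)|_{K,k}\to0$. Since $K$ and $k$ are arbitrary and $\mathfrak h$ is closed, $\delta\varphi_t\in\mathfrak h$. By continuity this holds for all $t\in I$. ∎

## 4. The Ambrose–Singer theorem

We need the classical variation formula for parallel transport.

**Lemma 7.** *Let $c(\tau,\sigma)$ be smooth, with $\sigma\in[0,1]$ and $c(\tau,0)=c(\tau,1)=x$. Let $P_{\tau,\sigma}$ be the transport along $c(\tau,\cdot)$ from $0$ to $\sigma$, and put $\rho_\tau=P_{\tau,1}$. Then*
$$\delta\rho_\tau=\int_0^1(P_{\tau,1}P_{\tau,\sigma}^{-1})_*R(\partial_\sigma c,\partial_\tau c)\,d\sigma.\tag{8}$$

*Proof.* Trivialize $c^*E$ by the maps $P_{\tau,\sigma}$. The horizontal lifts of the coordinate fields become $\partial_\sigma$ and $\partial_\tau+Y_{\tau,\sigma}$, where $Y_{\tau,\sigma}\in\mathfrak X(E_x)$ and $Y_{\tau,0}=0$. Taking their bracket gives
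$$\partial_\sigma Y_{\tau,\sigma}=-P_{\tau,\sigma}^*R(\partial_\sigma c,\partial_\tau c).$$
On the edge $\sigma=1$, a curve $z(\tau)$ is horizontal exactly when $\rho_\tau(z(\tau))$ is constant. Hence $\delta\rho_\tau=-\rho_{\tau*}Y_{\tau,1}$. Integration in $\sigma$ gives (8). ∎

**Proof of Theorem A.** The closed subspace $\mathfrak R_x$ is invariant under $\mathrm{Hol}_x$ by its definition. Take $H=\mathrm{Hol}_x$ and $\mathfrak h=\mathfrak R_x$.

A contractible piecewise smooth loop can be reparametrized to be smooth. It is then smoothly homotopic to the constant loop through loops at $x$. By (8), the resulting isotopy is admissible. Thus $H_0\supset\mathrm{Hol}_x^0$, and this subgroup has countable index because $\pi_1(M,x)$ is countable. Theorem 6 gives
$$T(\mathrm{Hol}^0_x)\subset T(\mathrm{Hol}_x)\subset\mathfrak R_x.$$

Conversely, let $v,w\in T_yM$. Choose a smooth loop $c$ at $y$ with $\dot c(1)=v$, and a smooth field $W$ along $c$ with $W(1)=w$. Write $P_\sigma$ for the transport along $c$ from $0$ to $\sigma$, and put
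$$Z(\sigma)=(P_1P_\sigma^{-1})_*R(\dot c(\sigma),W(\sigma)).$$
For $f\in C_c^\infty(0,1)$, take a variation of $c$ with fixed endpoints and variation field $fW$. Then $\rho_\tau\rho_0^{-1}\in\mathrm{Hol}^0_y$, so (8) gives $\int_0^1fZ\,d\sigma\in T(\mathrm{Hol}^0_y)$.

This space is closed by Lemma 2. Letting $f$ have integral $1$ and concentrate near $\sigma=1$, we obtain $R_y(v,w)=Z(1)\in T(\mathrm{Hol}_y^0)$. Conjugation by any transport from $y$ to $x$ maps $\mathrm{Hol}^0_y$ onto $\mathrm{Hol}^0_x$. So $T(\mathrm{Hol}_x^0)$ contains all the fields spanning $\mathfrak R_x$. By Lemma 2 it contains $\mathfrak R_x$. ∎

**Proof of Corollary B.** A holonomy algebra is closed and invariant under $\mathrm{Hol}_x$, hence under $\overline{\mathrm{Hol}_x}$. By Lemma 1, this closure contains the flows of its elements.

Conversely, let $\mathfrak h$ be closed and invariant under its own flows. Choose a dense sequence $(V_j)_{j\ge1}$ in $\mathfrak h$. On $\mathbb R^2$ choose one-forms $\omega_j$ supported in the discs of radius $1/3$ about $(j,0)$, with $d\omega_j\not\equiv0$. Define a connection on $\mathbb R^2\times N$ by
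$$v^h=v+\sum_j\omega_j(v)V_j.$$
Its curvature is $-\sum_jd\omega_j\otimes V_j$, and every transport is a finite product of flows of the $V_j$. Thus $\mathfrak R_0\subset\mathfrak h$.

Transport from the $j$-th disc to the origin, along a path avoiding the other discs, fixes $V_j$. So $V_j\in\mathfrak R_0$ for all $j$, and $\mathfrak R_0=\mathfrak h$. Now apply Theorem A. ∎

## 5. Generic Finsler metrics

For a Finsler metric $F$ put $L=F^2/2$. We topologize metrics by restricting $L$ to the unit sphere bundle of an auxiliary Riemannian metric. The Finsler metrics form a $G_\delta$ subset of the smooth functions in the weak topology, and an open subset in the Whitney topology. In both cases they form a Baire space.

### Iterated brackets

Fix a point $o\in M$ and coordinates $x$ centred at $o$, with fibre coordinates $y$. Put $g_{il}=L_{y^iy^l}$. The spray coefficients are
$$G^i=\tfrac12g^{il}\big(y^kL_{x^ky^l}-L_{x^l}\big).$$
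For a constant vector $v$, write $D_v=v^j\partial/\partial x^j$ and $\partial_v=v^j\partial/\partial y^j$. We regard $\mathbb R^n$-valued functions as vertical vector fields, where $n=\dim M$. The canonical horizontal lift is then
$$v^h=D_v-\partial_vG.$$

We identify $\mathcal I_o$ with the sphere of rays $\Sigma=(T_oM\setminus0)/\mathbb R_{>0}$, which does not depend on $F$. Functions on $\Sigma$ are $0$-homogeneous functions of $y$. Vertical fields with $1$-homogeneous components project to $\Sigma$.

For $m\ge2$, let $B_m(F;v,w)\in\mathfrak X(\Sigma)$ be the projection of the vertical field $(\operatorname{ad}v^h)^{m-1}w^h$ at $x=0$. It depends continuously on $F$. Let $\mathfrak b_o(F)$ be the Lie algebra generated by all these fields.

If $\rho_t$ is the transport along the segment from $0$ to $tv$, then
$$B_m(F;v,w)=-\frac{d^{m-2}}{dt^{m-2}}\Big|_{t=0}\rho_t^*R_{tv}(v,w).$$
By Theorem A and Lemma 2, for every connected open $U\ni o$,
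$$\overline{\mathfrak b_o(F)}\subset T(\mathrm{Hol}_o(U)).\tag{9}$$

For vertical $Y$ we have $[v^h,Y]=D_vY-[\partial_vG,Y]$. Induction on $m$ therefore gives
$$(\operatorname{ad}v^h)^{m-1}w^h=-D_v^{m-1}\partial_wG+D_v^{m-2}D_w\partial_vG+\cdots.\tag{10}$$
The omitted terms are polynomials in derivatives of $G$ that each involve at most $m-2$ differentiations in $x$.

### The effect of a perturbation

Let $p\neq0$ be a covector and $w$ a vector with $p(w)=0$. For $f\in C^\infty(\Sigma)$ put
$$h(y)=L(0,y)f(y),\qquad Q^i(y)=\tfrac12g^{il}(0,y)\big(p(y)h_{y^l}-p_lh\big).$$
Let $\Lambda_{p,w}f\in\mathfrak X(\Sigma)$ be the projection of $\partial_wQ$. The second-order linear differential operator $\Lambda_{p,w}$ depends on the metric only through $F|_{T_oM}$.

**Lemma 8.** *Let $p(v)=1$, $m\ge2$ and $A\in\mathbb R$. Suppose that a Finsler metric $\tilde F$ satisfies, near $x=0$,*
$$\tilde L=L+A\,\frac{p(x)^m}{m!}\,h(y).$$
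*Then $B_m(\tilde F;v,w)=B_m(F;v,w)-A\,\Lambda_{p,w}f$. The norm on $T_oM$ and all the fields $B_{m'}(F;v',w')$ with $m'<m$ are unchanged.*

*Proof.* The formula for the spray gives
$$\tilde G-G=A\,\frac{p(x)^{m-1}}{(m-1)!}\,Q(y)+O(|x|^m).$$
Insert this into (10), and use $p(v)=1$ and $p(w)=0$. ∎

**Lemma 9.** *For every Minkowski norm on $T_oM$, the fields $\Lambda_{p,w}f$ generate the Lie algebra $\mathfrak X(\Sigma)$.*

*Proof.* Let $\mathfrak a$ be the Lie algebra they generate. For real $\phi\in C^\infty(\Sigma)$, let $\phi^\sharp$ be the projection of $L\,g^{il}\phi_{y^l}\,\partial/\partial y^i$. Then $\phi^\sharp(\phi)>0$ wherever $d\phi\ne0$. So $d\phi\mapsto\phi^\sharp$ is a bundle isomorphism $T^*\Sigma\to T\Sigma$. Put
$$Z=\tfrac12\,p(y)\,(\partial_w\phi)\,\phi^\sharp.$$

Extend $\Lambda=\Lambda_{p,w}$ complex linearly. For real $a\in C^\infty(\Sigma)$ and $\nu\in\mathbb R$,
$$\Lambda(ae^{i\nu\phi})=e^{i\nu\phi}X_\nu,\qquad\Lambda(e^{-i\nu\phi})=e^{-i\nu\phi}Y_\nu.$$
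Here $X_\nu$ and $Y_\nu$ are polynomials in $\nu$ of degree at most two, and their $\nu^2$-coefficients are $-aZ$ and $-Z$ respectively. The bracket of the two displayed fields is
$$[X_\nu,Y_\nu]-i\nu\big(X_\nu(\phi)Y_\nu+Y_\nu(\phi)X_\nu\big).$$
This polynomial in $\nu$ takes values in $\mathfrak a\otimes\mathbb C$, so all its coefficients lie there. The coefficient of $\nu^5$ is $-2i\,aZ(\phi)Z$. Hence $\mathfrak a$ contains the $C^\infty(\Sigma)$-module generated by the fields $Z(\phi)Z$.

Now fix $y\ne0$ and any $\phi$ with $d\phi\neq0$ at $y$. Choose $w$ with $\partial_w\phi(y)\ne0$. Since $\phi$ is $0$-homogeneous, $w$ and $y$ are linearly independent. We can therefore choose $p$ with $p(w)=0$ and $p(y)=1$. At the ray of $y$, the field $Z(\phi)Z$ is then a positive multiple of $\phi^\sharp$.

Thus the module spans every tangent space of the compact manifold $\Sigma$. By a partition of unity it equals $\mathfrak X(\Sigma)$. ∎

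### Proof of Theorem C

Let $\mathcal O\subset\mathfrak X(\Sigma)$ be a nonempty open set, and put
$$\mathcal G(o,\mathcal O)=\{F:\mathfrak b_o(F)\cap\mathcal O\ne\varnothing\}.$$
This set is open because the $B_m$ depend continuously on $F$. We show that it is dense.

Fix a metric $F_0$ and a neighbourhood of it. There are $k\ge2$ and $\varepsilon>0$ such that every perturbation of $L_0$ supported over a fixed closed coordinate ball about $o$, and of $C^k$ norm less than $\varepsilon$, gives a Finsler metric in this neighbourhood.

By Lemma 9 there are fields $W_j=\Lambda_{p_j,w_j}f_j$, $1\le j\le l$, and a Lie polynomial $P$ with $P(W_1,\dots,W_l)\in\mathcal O$. Choose open sets $\mathcal O_j\ni W_j$ with $P(\mathcal O_1,\dots,\mathcal O_l)\subset\mathcal O$. Choose $v_j$ with $p_j(v_j)=1$, and put $m_j=k+j$.

We define $F_1,\dots,F_l$ in turn. Given $F_{j-1}$, first choose $A_j$ so large that
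$$W_j-A_j^{-1}B_{m_j}(F_{j-1};v_j,w_j)\in\mathcal O_j.$$
Then put
$$L_j=L_{j-1}+A_j\,\beta(x/r_j)\,\frac{p_j(x)^{m_j}}{m_j!}\,L_0(0,y)f_j(y),$$
where $\beta$ is a fixed bump function equal to $1$ near $0$. The added term has $C^k$ norm $O(r_j^{\,m_j-k})$ as $r_j\to0$. Choose $r_j$ so small that this norm is less than $\varepsilon/l$ and the support lies over the fixed ball.

The metric $F_l$ lies in the given neighbourhood. By Lemma 8,
$$-A_j^{-1}B_{m_j}(F_l;v_j,w_j)=-A_j^{-1}B_{m_j}(F_j;v_j,w_j)\in\mathcal O_j\qquad(1\le j\le l).$$
Applying $P$ shows that $F_l\in\mathcal G(o,\mathcal O)$. This proves density.

Intersect the sets $\mathcal G(o,\mathcal O)$ over a countable dense set of points $o$ and, for each $o$, a countable base of open sets $\mathcal O$. The result is a dense $G_\delta$. Let $F$ belong to it.

Every nonempty connected open set $U$ contains one of the chosen points $o$. By (9), $T(\mathrm{Hol}_o(U))=\mathfrak X(\mathcal I_o)$. Parallel transport in $U$ gives the same equality at every $x\in U$.

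By Theorem A and Lemma 1, the closed group $\overline{\mathrm{Hol}_x^0(U)}$ contains all flows on $\mathcal I_x$. Finite products of flows are dense in $\mathrm{Diff}_0(\mathcal I_x)$, because the velocity of an isotopy can be approximated by a velocity that is piecewise constant in time. Conversely, $\mathrm{Hol}^0_x(U)$ is contained in the closed subgroup $\mathrm{Diff}_0(\mathcal I_x)$. This proves the first statement.

For reversible metrics, $L$ and $G$ are even in $y$, so the connection descends to the projectivized tangent bundle. Replace $\Sigma$ by the projective space of $T_oM$. The functions $f$, $a$ and $\phi$ are then even, and the perturbations preserve reversibility. Every step above applies unchanged. ∎

## 6. Infinite-dimensional holonomy groups are not closed

**Proof of Theorem D.** Let $N=E_x\subset\mathbb R^d$ be compact.

**Step 1: $\mathrm{Hol}_x$ lies in a countable union of compact subsets $C_n\subset\mathrm{Diff}(N)$.**

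Cover $M$ by the interiors of countably many closed coordinate balls, and trivialize $E$ near each ball. Fix one ball, and consider the transports along paths in it of coordinate length at most $1$. Each is the evolution of a time-dependent vector field on $N$ whose $C^k$ norm has time integral bounded by a constant depending only on $k$ and the ball.

Gronwall's inequality, applied to the variational equations, bounds these transports in every $C^k$ norm. The family is closed under inversion, so by the Arzelà–Ascoli theorem it is relatively compact in $\mathrm{Diff}(N)$.

The transition maps over the intersection of two balls also form a compact set. Every element of $\mathrm{Hol}_x$ lies in a finite product of these countably many compact sets. There are only countably many such products, which proves Step 1.

**Step 2: the fields whose flows lie in $\mathrm{Hol}_x$ are contained in a countable union of compact subsets of $\mathfrak X(N)$.**

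Let $\mathcal E_n$ be the set of $W\in\mathfrak X(N)$ such that, for $0\le t\le1$,
$$\mathrm{Fl}^W_t\in C_nC_n^{-1},\qquad\sup_N\|d\,\mathrm{Fl}_t^W-d\iota\|\le\tfrac12.$$
Suppose that the flow of $V$ lies in $\mathrm{Hol}_x$. The closed sets $\{t:\mathrm{Fl}_t^V\in C_n\}$ cover $\mathbb R$, so by Baire's theorem one of them contains an interval. Hence $V\in m\mathcal E_n$ for some positive integers $m$ and $n$.

It remains to show that $\mathcal E_n$ is relatively compact. We use an averaging identity of the kind familiar from the work of Bochner and Montgomery [BM]:
$$\mathrm{Fl}^W_1-\iota=A\,W,\qquad A=\int_0^1d\,\mathrm{Fl}_t^W\,dt:\ TN\to\mathbb R^d.$$
For $W\in\mathcal E_n$, both $A$ and $\mathrm{Fl}_1^W$ are uniformly bounded in every $C^k$ norm. Also $|A\xi|\ge\frac12|\xi|$ for all $\xi\in TN$. Therefore
$$W=(A^*A)^{-1}A^*(\mathrm{Fl}^W_1-\iota)$$
is uniformly bounded in every $C^k$ norm. The Arzelà–Ascoli theorem completes Step 2.

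**Step 3: conclusions.**

Compact subsets of an infinite-dimensional Fréchet space are nowhere dense. So the fields whose flows lie in $\mathrm{Hol}_x$ are meagre in $\mathfrak R_x$. In particular, some $V\in\mathfrak R_x$ has a flow that is not contained in $\mathrm{Hol}_x$.

By Theorem A and Lemma 1, this flow lies in $\overline{\mathrm{Hol}_x^0}$. This proves assertion 1.

For a smooth action of a Lie group with an exponential map, the flow of every fundamental vector field lies in the group. Since $V\in T(\mathrm{Hol}_x)$, this proves assertion 2.

Finally, suppose that $\dim N>0$ and $\mathrm{Hol}_x\supset\mathrm{Diff}_0(N)$. Then $\mathfrak R_x=T(\mathrm{Hol}_x)=\mathfrak X(N)$ is infinite-dimensional, and all its flows lie in $\mathrm{Hol}_x$. This contradicts what we have just proved. ∎
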